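\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{\textbf{Steady-state diffusion approximation for skill-based queues\\ with general service and patience times}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study call centers in which several customer classes and several server pools are linked by an arbitrary compatibility graph. Customers are served first-come, first-served by the compatible server that has been idle longest. Service times have a general distribution that depends on the pool, and patience times have a general distribution that depends on the class. We prove that at every load, the steady-state waiting and idle times converge to the unique maximizer of a concave function as the system grows. The maximizer divides the system into groups, each of which is overloaded, critically loaded, or underloaded.

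Our main theorem gives the steady-state fluctuations in all three regimes. In any group with complete resource pooling, the scaled virtual waiting times converge, with all their moments, to the stationary solution of one scalar stochastic equation with memory. The compatibility graph does not appear in this equation. In overload the limit is Gaussian with an explicit variance, and at critical load it determines the limiting probability of delay. The proof uses an entropy that decreases along fluid paths, a blow-up argument for tightness, and a change of measure for uniqueness.
\end{abstract}

\section{Introduction}

A large call center rarely has a single queue. Calls differ by product or language, agents are trained for some of them, and a routing rule decides who answers which call; see \citet{GKM}. One of the simplest rules is known as FCFS--ALIS. An agent who becomes free takes the compatible customer who has waited longest (first-come, first-served), and an arriving customer takes the compatible agent who has been idle longest (assign longest idle server). To staff such a center, one needs the steady-state waiting time distribution of each class. The model should allow general distributions, because measured service and patience times are far from exponential \citep{Brown}.

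For one class and one pool, \citet{He} approximated the virtual waiting time of the $\mathrm{GI}/\mathrm{GI}/n+\mathrm{GI}$ queue in the efficiency-driven (ED) regime by an Ornstein--Uhlenbeck process, and derived Gaussian staffing formulas. His limit theorem holds on finite time intervals and lets the mean patience time grow with $n$. The steady-state formulas are inferred from the limit process. Other finite-horizon limits were proved by \citet{ACL} in overload, and by \citet{Reed} and \citet{MM} in the critically loaded, or quality-and-efficiency-driven (QED), regime. Steady-state theorems have proved harder. Convergence of the fluid model of \citet{Whitt06} to equilibrium was shown by \citet{LZ} and \citet{AKKR} under shape conditions on the service distribution. In the QED regime, \citet{DDG} treated phase-type service with exponential patience. Without abandonment, \citet{GG} proved tightness and \citet{AR20} proved convergence for smooth service distributions. All these results concern one class and one pool.

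Much less is known for skill-based systems. \citet{TW} proposed a stationary fluid model for overloaded FCFS systems. \citet{AW} found a product form for FCFS--ALIS with Poisson arrivals and exponential, server-dependent service. \citet{ABW} conjectured that large FCFS--ALIS systems with general distributions settle into groups with common waiting or idle times, and with the matching rates of an infinite bipartite matching model. They built staffing algorithms on this conjecture and tested them by simulation. \citet{ZW} established the many-server behavior for the exponential system with two classes and two pools in the shape of an N. At the diffusion scale, the closest results we know are those of \citet{Atar} for heterogeneous exponential servers and \citet{RS} for several pools with general service times. Both concern a single class on finite time intervals.

In this paper we determine the steady state of FCFS--ALIS systems with an arbitrary graph, general pool-dependent service times, and general class-dependent patience times. The patience distributions are not scaled. Our contributions are as follows. First, Theorem~\ref{thm:fluid} shows that the steady-state waiting and idle times converge to the solution of a concave program, for every graph and every load. For pool-dependent service, this confirms the waiting and idle times predicted by \citet{TW} and \citet{ABW}. Second, Theorem~\ref{thm:main} gives the steady-state diffusion limit of each pooled group, whether it is in the ED, the QED, or the quality-driven (QD) regime. Third, we obtain performance formulas from this limit. They show that a pooled system performs, to second order, as if every agent had every skill.

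The main obstacle is that pools compete for customers. Work sent to one pool delays the servers of another, and the standard monotone comparisons for a single pool do not apply. We use two dissipation inequalities instead. At the fluid scale, we show that FCFS--ALIS cannot increase the entropy of the flows that pass through it. The use of entropy for service in progress follows \citet{MMP} and \citet{AKKR}; the inequality for the routing step is the new ingredient. At the diffusion scale, we use a Popov-type energy estimate from the theory of Volterra equations \citep{GLS}, and convert it into tightness by a blow-up argument. The limit is identified by asymptotic coupling \citep{HMS}, a method applied to many-server queues by \citet{AR19}. We do not treat matching rates, service times that depend on the class, or diffusion limits on the boundary of resource pooling.

Section~\ref{sec:model} introduces the diffusion model and the formulas. Section~\ref{sec:limits} states the limit theorems, and Section~\ref{sec:discussion} discusses their consequences. The two theorems are proved in Sections~\ref{sec:fluid} and~\ref{sec:diffusion}, and Section~\ref{sec:conclusion} concludes. Technical lemmas are proved in the appendix.

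We write $y^{+}=\max(y,0)$, $y^{-}=\max(-y,0)$, and $\bar F=1-F$. Distribution functions and densities of nonnegative variables vanish on the negative half-line. Convolution is denoted by $*$, and $\hat g$ is the Laplace transform of $g$. Convergence of processes is uniform on compact subsets of $\R$. The letter $K$ denotes a finite constant that does not depend on $n$ and may change from line to line.

\section{Diffusion model and performance formulas}\label{sec:model}

There are finite sets $\cI$ of classes and $\cJ$ of pools. We write $i\sim j$ if pool $j$ can serve class $i$, and assume that every class and every pool has a partner. In the $n$th system, pool $j$ has $s_j^n$ servers, where $s_j^n/n\to s_j>0$. Arrivals form a stationary renewal process of rate $n\lambda$, obtained by speeding up a fixed process with positive interarrival times by the factor $n$. The squared coefficient of variation of these times is $c_a^2$.

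Each customer independently belongs to class $i$ with probability $\lambda_i/\lambda>0$, and then has a patience time with distribution $F_i$. He abandons if his service has not begun by that time. Services in pool $j$ are independent with distribution $G_j$. Throughout, we assume that
\begin{itemize}
\item $G_j$ has a density $g_j$ and a finite mean $m_j$;
\item $F_i$ is continuous, has a finite mean, satisfies $F_i(0)=0$, and is strictly increasing on $[0,\infty)$ until it reaches one.
\end{itemize}

Under FCFS--ALIS, later customers never affect the assignment of earlier ones. We may therefore assign customers in order of arrival, as in the description by shortest workloads in \citet{NWZ}. Each server carries a \emph{release time}, the time at which it finishes the last customer assigned to it. Customer $k$ arrives at $a_k$ with patience time $\zeta_k$ and finds the smallest release time $b_k$ among the compatible servers. If $b_k-a_k\geq\zeta_k$, he abandons. Otherwise he starts service at $\tau_k=a_k\vee b_k$, and his server gets the release time $\tau_k+S_k$, where $S_k$ is his service time.

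Let $C_j^n(a)$ be the smallest release time in pool $j$ once all customers arriving by time $a$ have been assigned. This is a nondecreasing function of $a$. Put
\[
V_j^n(a)=C_j^n(a)-a,\qquad U_i^n(a)=\min_{j\sim i}V_j^n(a),\qquad W_i^n(a)=U_i^n(a)^{+}.
\]
Then $W_i^n$ is the \emph{virtual waiting time} of class $i$, and $(V_j^n)^{-}$ is the longest current idle time in pool $j$.

Suppose that $V_j^n$ stays near a constant $v_j$. A server in pool $j$ then completes a cycle of service and idleness in mean time $m_j+v_j^-$, so the pool serves customers at rate $n\nu_j(v_j)$, where
\[
\nu_j(y)=\frac{s_j}{m_j+y^-}.
\]
Put $u_i=\min_{j\sim i}v_j$. The flows $x_{ij}\geq0$ along the edges $i\sim j$ should satisfy
\begin{gather}
x_{ij}(v_j-u_i)=0,\qquad \sum_{j\sim i}x_{ij}=\lambda_i\bar F_i(u_i),\label{eq:route}\\
\sum_{i\sim j}x_{ij}=\nu_j(v_j).\label{eq:supply}
\end{gather}
These are the optimality conditions for
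\begin{equation}\label{eq:Psi}
\Psi(v)=\sum_{i}\lambda_i\int_0^{u_i}\bar F_i(y)\,\dd y-\sum_j\int_0^{v_j}\nu_j(y)\,\dd y .
\end{equation}
A related convex program was used by \citet{DMN} for bipartite fluid queues with exogenous supply.

\begin{lemma}\label{lem:program}
The function $\Psi$ is concave on $\R^{\cJ}$ and has a unique maximizer. Its supergradients at a point $v$ are the vectors $(\sum_i x_{ij}-\nu_j(v_j))_{j}$ with $x\geq0$ satisfying \eqref{eq:route}. In particular, the maximizer is the only $v$ for which \eqref{eq:route}--\eqref{eq:supply} can be solved.
\end{lemma}

From now on $v$ denotes the maximizer, and we put $\kappa_j=\nu_j(v_j)$ and $\ell_i=\lambda_i\bar F_i(u_i)$. Keep only the edges with $v_j=u_i$. A connected component $(\cI_0,\cJ_0)$ of this graph is called a \emph{group}. On a group, all $u_i$ and $v_j$ have a common value $w$, and
\[
\kappa=\sum_{j\in\cJ_0}\kappa_j=\sum_{i\in\cI_0}\ell_i .
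\]
The group is in the ED regime if $w>0$, in the QED regime if $w=0$, and in the QD regime if $w<0$. For $J\subset\cJ_0$, let $\cI_0(J)$ consist of the classes in $\cI_0$ whose partners in $\cJ_0$ all lie in $J$. The group is \emph{pooled} if
\begin{equation}\label{eq:crp}
\sum_{i\in\cI_0(J)}\ell_i<\sum_{j\in J}\kappa_j\quad\text{for every nonempty proper subset $J$ of $\cJ_0$.}
\end{equation}
This is the usual condition of complete resource pooling. The weak inequality always holds, by \eqref{eq:route}--\eqref{eq:supply}.

Fix a pooled group and suppose that $s_j^n=ns_j+\beta_j\sqrt n+o(\sqrt n)$ for $j\in\cJ_0$. We approximate each $V_j^n$ in the group by $w+Z/\sqrt n$, where
\begin{equation}\label{eq:model}
\kappa\,\dd Z(a)=\Big(\int_{[0,\infty)}\iota(Z(a-y))\,\varrho(\dd y)-\alpha(Z(a))-\beta\Big)\dd a+\dd B(a)-\dd N(a).
\end{equation}
The functions $\iota$ and $\alpha$ measure the extra idleness and the extra abandonment. With $\theta=\sum_{i\in\cI_0}\lambda_iF_i'(w)$, where the derivative is taken from the right if $w=0$, they are
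\[
(\iota(z),\alpha(z))=\begin{cases}(0,\ \theta z)&\text{if }w>0,\\ (z^-,\ \theta z^+)&\text{if }w=0,\\ (-z,\ 0)&\text{if }w<0.\end{cases}
\]
Let $q_j(y)=g_j(y-w^-)$ be the density of a server's cycle, and let $\varrho_j$ be the distributional derivative of its renewal density. Thus
\begin{equation}\label{eq:kernel}
\hat\varrho_j(z)=\frac{z\hat q_j(z)}{1-\hat q_j(z)},\qquad
\varrho=\sum_{j\in\cJ_0}\kappa_j\varrho_j,\qquad
\beta=\sum_{j\in\cJ_0}\frac{\beta_j}{m_j+w^-}.
\end{equation}
The process $B$ is a two-sided driftless Brownian motion with variance
\[
\sigma_b^2=\kappa\Big(1-\frac{\kappa}{\lambda}\Big)+\frac{c_a^2\kappa^2}{\lambda}.
\]
The process $N$ is centered Gaussian with $N(0)=0$ and stationary increments, and
\begin{equation}\label{eq:spectrum}
\operatorname{Var}N(t)=\frac1{2\pi}\int_\R\frac{|e^{\ii\omega t}-1|^2}{\omega^2}\,\Gamma(\omega)\,\dd\omega,\qquad
\Gamma(\omega)=\sum_{j\in\cJ_0}\kappa_j\frac{1-|\hat q_j(\ii\omega)|^2}{|1-\hat q_j(\ii\omega)|^2}.
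\end{equation}
This is the Gaussian limit, found by \citet{Whitt85}, of a superposition of stationary renewal processes with cycle densities $q_j$.

A \emph{stationary solution} of \eqref{eq:model} is a continuous stationary process $Z$ on $\R$, defined together with $B$ and $N$, with the following properties. It satisfies \eqref{eq:model}, and $Z(a)=O(|a|)$ almost surely as $|a|\to\infty$. For each $a$, the increments of $B$ after $a$ are independent of the pair formed by $N$ and $\{Z(y):y\leq a\}$.

In the ED regime, $Z(0)$ is Gaussian with mean $-\beta/\theta$ and variance
\begin{equation}\label{eq:variance}
\sigma_w^2=\frac1{2\kappa\theta}\Big(\sigma_b^2+\sum_{j\in\cJ_0}\kappa_j\varphi_j(\theta/\kappa)\Big),\qquad
\varphi_j(z)=\frac{1+\hat g_j(z)}{1-\hat g_j(z)}-\frac{2}{m_jz}.
\end{equation}
If $\Phi$ is the standard Gaussian distribution function, the fraction of class $i$ customers served within a delay $d$ can then be approximated by
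\[
\int_0^\infty\Phi\Big(\frac{\sqrt n\,(y\wedge d-w)+\beta/\theta}{\sigma_w}\Big)\,\dd F_i(y).
\]
In the QED regime, every class in the group is delayed with probability close to $\Pp[Z(0)>0]$.

\section{Limit theorems}\label{sec:limits}

The release times minus the current time, together with the time since the last arrival, form a Markov process. We say that a system is \emph{in steady state} if it is a stationary version of this process, extended to all real times. The theorems hold for any such version.

A stationary version exists if the interarrival times have unbounded support, and in particular for Poisson arrivals. Indeed, the system is dominated by an infinite-server queue whose holding time is the patience time plus one service time from each pool. That queue empties infinitely often. At these instants only the order of the idle servers affects the future, and the order evolves as a finite Markov chain.

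Let $X_{ij}^n(I)$ be the number of class $i$ customers who arrive during the interval $I$ and are served by pool $j$. Write $X_{i\cdot}^n$ and $X_{\cdot j}^n$ for the sums over $j$ and over $i$. The first theorem needs only the standing assumptions.

\begin{theorem}\label{thm:fluid}
Suppose that the $n$th system is in steady state, or that it starts empty at time $-t_n$ with $t_n\to\infty$. Then for every $T>0$ and all $i$ and $j$,
\[
\sup_{|a|\leq T}|V_j^n(a)-v_j|\to0,\qquad \frac{X_{\cdot j}^n(0,T]}{n}\to\kappa_jT,\qquad \frac{X_{i\cdot}^n(0,T]}{n}\to\ell_iT
\]
in probability as $n\to\infty$.
\end{theorem}

For the second theorem we fix a group $(\cI_0,\cJ_0)$ and impose three more conditions.
\begin{itemize}
\item[(A1)] The interarrival and patience times have finite moments of all orders, and $c_a>0$.
\item[(A2)] Each $g_j$ has bounded variation, and $\int y^p\,|\dd g_j(y)|<\infty$ for every $p\geq0$.
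\item[(A3)] The group is pooled, and $(s_j^n-ns_j)/\sqrt n\to\beta_j\in\R$ for $j\in\cJ_0$. If $w\geq0$, the derivatives $F_i'(w)$ exist for $i\in\cI_0$, and $\theta>0$.
\end{itemize}
Log-normal, phase-type, and uniform service times all satisfy (A2).

\begin{theorem}\label{thm:main}
Assume (A1)--(A3). Then \eqref{eq:model} has a stationary solution $Z$, and its law is unique. If each system is in steady state, the processes
\[
\sqrt n\,(V_j^n-w),\quad j\in\cJ_0,\qquad\text{and}\qquad \sqrt n\,(U_i^n-w),\quad i\in\cI_0,
\]
converge jointly in distribution as $n\to\infty$, all to the same process $Z$. The moments of all orders of their values at time zero converge as well.
\end{theorem}

\begin{corollary}\label{cor:formulas}
Under the conditions of Theorem~\ref{thm:main}, let $i\in\cI_0$.
\begin{itemize}
\item[(i)] If $w>0$, then $\sqrt n\,(W_i^n(0)-w)$ converges, in distribution and in all moments, to a Gaussian variable with mean $-\beta/\theta$ and variance \eqref{eq:variance}.
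\item[(ii)] If $w=0$, then $\Pp[W_i^n(0)>0]\to\Pp[Z(0)>0]\in(0,1)$ and $\sqrt n\,\E[W_i^n(0)]\to\E[Z(0)^+]$.
\end{itemize}
\end{corollary}

\begin{remark}
The other groups need not be pooled and may be in other regimes. The assumption that service times depend only on the pool is a real restriction. When the rates depend on both class and pool, \citet{SY} showed that a related load-balancing rule can have an unstable fluid equilibrium, even with exponential service.
\end{remark}

\section{Examples and discussion}\label{sec:discussion}

\subsection{Influence of the mean patience time}

As $z\downarrow0$, $\varphi_j(z)$ tends to the squared coefficient of variation of $G_j$. When customers are patient, $\theta$ is small and \eqref{eq:variance} becomes a two-moment formula. With one class and one pool, that formula is the steady-state variance proposed by \citet{He}.

His simulations provide a check on \eqref{eq:variance}. For the $\mathrm M/\mathrm E_2/100+\mathrm M$ queue with unit mean service time, traffic intensity $1.2$, and mean patience time $\gamma$, we have $\kappa=\sigma_b^2=1$, $\theta=1/\gamma$, and $\varphi(z)=(2+z)/(4+z)$. The variances of the virtual waiting time are as follows.
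\begin{center}
\begin{tabular}{c|ccc}
\hline
$\gamma$ & Simulation in \citet{He} & Two-moment formula & $\sigma_w^2/n$\\
\hline
1 & 0.007799 & 0.007500 & 0.008000\\
5 & 0.03812 & 0.03750 & 0.03810\\
10 & 0.07567 & 0.07500 & 0.07561\\
\hline
\end{tabular}
\end{center}

\subsection{Staffing using the diffusion model}

Suppose that a planner chooses a target $w$ and throughputs $\kappa_j>0$ that can be realized by flows with class totals $\lambda_i\bar F_i(w)$, and then staffs $s_j=\kappa_j(m_j+w^-)$. This is the rule of \citet{ABW} for pool-dependent service. By Lemma~\ref{lem:program} and Theorem~\ref{thm:fluid}, the steady state meets the target asymptotically.

Suppose in addition that the whole system is one pooled group. Adding edges then changes neither $v$ nor \eqref{eq:model}. By Theorem~\ref{thm:main}, the waiting times agree to order $n^{-1/2}$ with those of a fully cross-trained center. \citet{WW} observed a similar effect of limited cross-training in simulations. The safety staffing levels $\beta_j$ matter only through the single number $\beta$.

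In the QED regime with exponential service, $\varrho$ is a point mass at zero of size $\varrho_0=\sum_j\kappa_j/m_j$, and $N$ is a Brownian motion with variance $\kappa$. Then \eqref{eq:model} is a piecewise Ornstein--Uhlenbeck equation of the type found by \citet{Atar}. Its stationary density is proportional to
\[
\exp\Big(-\frac{\kappa}{\sigma_b^2+\kappa}\big(2\beta z+\theta(z^+)^2+\varrho_0(z^-)^2\big)\Big).
\]
For general service times we have no closed form in this regime, but only one scalar equation has to be simulated.

\section{Fluid limit of virtual waiting time}\label{sec:fluid}

We first show that large systems follow a deterministic model defined on the whole time axis. We then show that this model has only the constant solution.

\subsection{Fluid solutions}

Write $k\in j$ if customer $k$ is served by pool $j$. The intervals $[b_k,\tau_k+S_k)$ of the customers of one server partition the time during which the system runs. Hence $s_j^n=\sum_{k\in j}1_{\{b_k\leq t<\tau_k+S_k\}}$, which we write as
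\begin{equation}\label{eq:balance}
s_j^n=\sum_{k\in j}1_{\{b_k\leq t\}}\bar G_j(t-\tau_k)+\sqrt n\,M_j^n(t),
\end{equation}
where
\[
M_j^n(t)=\frac1{\sqrt n}\sum_{k\in j}\big(G_j(t-\tau_k)-1_{\{\tau_k+S_k\leq t\}}\big).
\]
This is the decomposition of service noise used by \citet{KP}. Given the arrival epochs, the summands of $M_j^n(t)$ are martingale differences in the order of arrival.

Let $\zeta$ be a generic patience time, and let $S^{(j)}$ be independent of it with distribution $G_j$. For rational $a$, $a'$, $y$, and $t$, consider the countable family of \emph{discrepancies}
\begin{gather*}
n^{-1}\#\{k\text{ of class }i:a<a_k\leq a',\ \zeta_k>y\}-\lambda_i(a'-a)\bar F_i(y)\qquad(a<a'),\\
n^{-1}\sum_{a_k\leq a}\bar G_j(t-a_k-\zeta_k)-\lambda\E[(\zeta+S^{(j)}-t+a)^+]\qquad(a\leq t),\\
n^{-1/2}M_j^n(t).
\end{gather*}
The first two are formed from the two-sided arrival process, and they vanish in probability by the law of large numbers. The third does too, because $\tau_k\leq a_k+\zeta_k$ gives $\E[M_j^n(t)^2]\leq\lambda\E[\zeta+S^{(j)}]$.

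A \emph{fluid solution} consists of measurable functions $x_{ij}\geq0$ on $\R$, for $i\sim j$, and nondecreasing right-continuous functions $c_j$ such that $V_j(a)=c_j(a)-a$ is bounded. With $U_i=\min_{j\sim i}V_j$, $x_j=\sum_ix_{ij}$, and $\tau_j(a)=a\vee c_j(a)$, we require that
\begin{gather}
x_{ij}(V_j-U_i)=0\quad\text{and}\quad\sum_jx_{ij}=\lambda_i\bar F_i(U_i)\quad\text{almost everywhere},\label{eq:F1}\\
\int_\R1_{\{c_j(a)\leq t\}}\bar G_j(t-\tau_j(a))\,x_j(a)\,\dd a=s_j\quad\text{for all }t.\label{eq:F2}
\end{gather}

\begin{lemma}\label{lem:compact}
(i) In the setting of Theorem~\ref{thm:fluid}, consider sample paths with $n\to\infty$ along which every discrepancy tends to zero. Along a subsequence, $n^{-1}X_{ij}^n\to x_{ij}\,\dd a$ vaguely and $C_j^n\to c_j$ at continuity points, where $(x,c)$ is a fluid solution.

(ii) Every sequence of time shifts of a fluid solution has a subsequence that converges in the same sense to a fluid solution.
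\end{lemma}

The next lemma identifies the rate $k_j$ at which services start and the rate $d_j$ at which they end.

\begin{lemma}\label{lem:rates}
For a fluid solution, the images of $x_j\,\dd a$ under $\tau_j$ and $c_j$ have bounded densities $k_j$ and $d_j$, with $d_j=g_j*k_j$. The image of $1_{\{V_j<0\}}x_j\,\dd a$ under $c_j$ is $1_{\{V_j<0\}}d_j\,\dd t$. Moreover,
\begin{gather}
k_j=x_j1_{\{V_j<0\}}+d_j1_{\{V_j\geq0\}},\qquad \int_a^{a'}x_j=\int_{c_j(a)}^{c_j(a')}d_j,\label{eq:rates}\\
s_j=\int_0^\infty\bar G_j(y)k_j(t-y)\,\dd y+\int_{t\wedge c_j(t)}^{t}d_j.\label{eq:mass}
\end{gather}
\end{lemma}

In particular, $d_j$ is uniformly continuous, and $x_j=d_j(c_j)\,c_j'$ almost everywhere.

\subsection{Entropy dissipation}

\begin{proposition}\label{prop:fluid}
Every fluid solution has $V_j\equiv v_j$ and $x_j=\kappa_j$ almost everywhere.
\end{proposition}

\begin{proof}
\emph{Step 1: a decreasing functional.} Let $\phi(y)=y\log y$, and put
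\[
P_j(t)=\int_0^\infty\bar G_j(y)\phi(k_j(t-y))\,\dd y,\qquad Q_j(t)=\int_{t\wedge c_j(t)}^t\phi(d_j),\qquad H=\sum_j(P_j+Q_j)+\sum_i\lambda_iU_i^- .
\]
The function $H$ is bounded. Let $\Delta_j=g_j*\phi(k_j)-\phi(d_j)$. Since $k_j$ is bounded, $\phi$ is strongly convex on its range, so for some $\delta>0$,
\begin{equation}\label{eq:gap}
\Delta_j(t)\geq\delta\int\big(k_j(t-y)-d_j(t)\big)^2g_j(y)\,\dd y.
\end{equation}
The function $P_j$ is absolutely continuous. By \eqref{eq:rates},
\[
P_j'=\phi(k_j)-\phi(d_j)-\Delta_j=1_{\{V_j<0\}}\big(\phi(x_j)-\phi(d_j)\big)-\Delta_j .
\]
By Lemma~\ref{lem:rates},
\[
Q_j(t)=\int1_{\{c_j(a)\leq t<a\}}\,x_j(a)\log d_j(c_j(a))\,\dd a.
\]
The indicator equals $1_{\{V_j(a)<0\}}(1_{\{c_j(a)\leq t\}}-1_{\{a\leq t\}})$. Using the lemma again, we see that $Q_j$ is absolutely continuous with
\[
Q_j'=1_{\{V_j<0\}}\big(\phi(d_j)-x_j\log d_j(c_j)\big).
\]
Since $x_j=d_j(c_j)c_j'$, adding the two derivatives gives
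\[
(P_j+Q_j)'=-\Delta_j+1_{\{V_j<0\}}x_j\log(1+V_j').
\]
Almost everywhere on $\{x_{ij}>0\}$ we have $V_j=U_i$, and hence $V_j'=U_i'$. By \eqref{eq:F1}, we can therefore regroup the last term by classes:
\[
\sum_j1_{\{V_j<0\}}x_j\log(1+V_j')=\sum_i\lambda_i1_{\{U_i<0\}}\log(1+U_i')\leq\sum_i\lambda_i1_{\{U_i<0\}}U_i'.
\]
The function $t-U_i(t)^-$ is nondecreasing, so its increments are at least the integrals of its derivative. This means that $U_i(t')^--U_i(t)^-\leq-\int_t^{t'}1_{\{U_i<0\}}U_i'$. We conclude that
\begin{equation}\label{eq:dissipation}
H(t')-H(t)\leq-\int_t^{t'}\sum_j\Delta_j\qquad\text{for }t<t'.
\end{equation}
In particular, each $\Delta_j$ is integrable over $\R$.

\emph{Step 2: solutions without dissipation.} Suppose that the right side of \eqref{eq:gap} vanishes almost everywhere, for every $j$. Then $d_j(\cdot+y)=k_j$ almost everywhere for all $y$ in a set of positive Lebesgue measure. The differences of such $y$ fill a neighborhood of zero, so the continuous function $d_j$ has all small periods. Thus $d_j$ and $k_j$ equal a constant $\bar k_j$.

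By \eqref{eq:mass}, $\bar k_j=\nu_j(V_j(t))>0$ for all $t$. By \eqref{eq:rates}, $V_j$ is Lipschitz and $\bar k_jV_j'=x_j-\nu_j(V_j)$. By Lemma~\ref{lem:program}, the right sides form a supergradient of $\Psi$ at $V$. Hence
\[
\frac{\dd}{\dd t}\,\frac12\sum_j\bar k_j(V_j-v_j)^2\leq\Psi(V)-\Psi(v)\leq0 .
\]
If $V(t_0)\neq v$, then $V$ stays a positive distance from $v$ before $t_0$. The derivative is then bounded above by a negative constant before $t_0$, which contradicts the boundedness of $V$. So $V\equiv v$ and $x_j=\bar k_j=\kappa_j$.

\emph{Step 3: the general case.} Shift a fluid solution by times tending to $\infty$ or to $-\infty$, and take a limit by Lemma~\ref{lem:compact}(ii). The shifted $k_j$ are bounded and converge weakly, so the shifted $d_j$ converge pointwise. By \eqref{eq:gap} and the integrability of $\Delta_j$, the shifted functions $k_j(t-y)-d_j(t)$ tend to zero in $L^2(\dd t\,G_j(\dd y))$ on bounded sets of $t$. Step 2 therefore applies to the limit.

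It follows that $V(t)\to v$ and $d_j(t)\to\kappa_j$ as $|t|\to\infty$. The same $L^2$ convergence now gives $k_j(t+\cdot)\to\kappa_j$ locally in $L^2$. Hence $H(t)$ has the same limit at $\infty$ and at $-\infty$. By \eqref{eq:dissipation}, $\Delta_j=0$ almost everywhere, and Step 2 applies to the original solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluid}]
Every subsequence has a further subsequence along which all discrepancies vanish almost surely. Apply Lemma~\ref{lem:compact}(i) and Proposition~\ref{prop:fluid}. The functions $C_j^n$ are monotone and their limits are continuous, so the convergence is locally uniform. The limit of $X^n_{i\cdot}$ follows from \eqref{eq:F1}.
\end{proof}

\section{Diffusion limit of virtual waiting time}\label{sec:diffusion}

In this section (A1)--(A3) hold and every system is in steady state. We first derive an approximate version of \eqref{eq:model} on a long time interval. We then prove tightness and identify the limit.

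\subsection{State-space collapse}

Let $\bar Q_j(y)=1_{\{y\geq0\}}\bar G_j(y-w^-)$ be the tail of the cycle distribution.

\begin{lemma}\label{lem:kernel}
The transform in \eqref{eq:kernel} defines a finite signed measure $\varrho_j$ on $[0,\infty)$ with total mass $1/(m_j+w^-)$, and $|\varrho_j|$ has finite moments of all orders. As measures on $\R$,
\begin{equation}\label{eq:inverse}
\dd\bar Q_j+\varrho_j*\bar Q_j=\delta_0,\qquad \dd q_j+\varrho_j*q_j=\varrho_j .
\end{equation}
\end{lemma}

Let $A^n$ be the point process of arrivals and $D_j^n$ that of service completions in pool $j$. A pool uses its release times in increasing order, so
\begin{equation}\label{eq:tokens}
X_{\cdot j}^n(a,a']=D_j^n\big[C_j^n(a),C_j^n(a')\big).
\end{equation}
Define the following processes, with the usual sign convention for $a<0$:
\begin{align*}
\tilde A^n(a)&=n^{-1/2}\big(A^n(0,a]-n\lambda a\big),\\
L_i^n(a)&=n^{-1/2}\sum_{0<a_k\leq a}\Big(1_{\{k\text{ is of class $i$ and is served}\}}-\frac{\lambda_i}{\lambda}\bar F_i(U_i^n(a_k-))\Big),\\
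B^n&=\sum_{i\in\cI_0}L_i^n+\frac\kappa\lambda\tilde A^n,\\
N^n(t)&=-\sum_{j\in\cJ_0}\Big(M_j^n(t)-M_j^n(0)+\int_0^t\varrho_j*M_j^n\Big).
\end{align*}
Let $\mathcal F^n$ be the history up to time zero, including the patience and service times of all customers who have arrived by then.

\begin{lemma}\label{lem:noise}
(i) For $p\geq2$, every discrepancy has $p$th absolute moment $O(n^{-p/2})$. If $Y$ is one of $\tilde A^n$, $L_i^n$, and $M_j^n$, then $\E|Y(t')-Y(t)|^p\leq K(t'-t)^{p/2}$ for $1/n\leq t'-t\leq1$.

(ii) The oscillations of $B^n$ and $N^n$ over unit intervals have bounded moments of all orders.

(iii) $(B^n,N^n)\Rightarrow(B,N)$. If $\Xi^n$ is $\mathcal F^n$-measurable and $(\Xi^n,B^n,N^n)\Rightarrow(\Xi,B,N)$ along a subsequence, then $\{B(a):a\geq0\}$ is independent of $(\Xi,N)$.
\end{lemma}

Call a sequence of probabilities \emph{negligible} if it is $O(n^{-p})$ for every $p$. Put $h=n^{-3/4}$ and $h'=n^{-5/8}$. The next lemma strengthens Theorem~\ref{thm:fluid} to long intervals and short time scales. It also shows that the pools of the group move together.

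\begin{lemma}\label{lem:collapse}
There are numbers $\eta_n\to0$ with $\eta_n\geq h'$, and events $\Omega_n$ whose complements have negligible probability, on which the following hold.
\begin{itemize}
\item[(a)] $|V_j^n(a)-v_j|\leq\eta_n$ for all $j\in\cJ$ and $|a|\leq2n$.
\item[(b)] For each interval $I\subset[-2n,2n]$ with $|I|\geq h$, the counts $A^n(I)$, $D_j^n(I)$, and $X_{i\cdot}^n(I)$ are within $\eta_nn|I|$ of $n\lambda|I|$, $n\kappa_j|I|$, and $n\ell_i|I|$, respectively.
\item[(c)] $|C_j^n(a)-C_{j'}^n(a)|\leq Kh$ for $j,j'\in\cJ_0$ and $|a|\leq n$.
\item[(d)] For $j\in\cJ_0$ and each interval $I\subset[-n,n]$ of length $h'$, the count $X_{\cdot j}^n(I)$ is within $\eta_nnh'$ of $n\kappa_jh'$, and $V_j^n$ varies by at most $Kh'$ on $I$.
\end{itemize}
\end{lemma}

Fix $j_0\in\cJ_0$ and put $C^n=C_{j_0}^n$. Define
\[
Z^n(a)=\sqrt n\,(V^n_{j_0}(a)-w)1_{\{|a|\leq n\}},\qquad \cZ^n(a)=1+\sup_y\frac{|Z^n(y)|}{1+|y-a|},\qquad Y^n=B^n-N^n\circ C^n .
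\]
Note that $\cZ^n(a')\leq(1+|a'-a|)\cZ^n(a)$. Below, $o(1)$ denotes a quantity bounded on $\Omega_n$ by a deterministic null sequence, uniformly in the time variables.

\begin{proposition}\label{prop:equation}
After removing from $\Omega_n$ an event of negligible probability, we have for $|a|\leq n/4$ and $a\leq a'\leq a+1$,
\begin{equation}\label{eq:approx}
\kappa\big(Z^n(a')-Z^n(a)\big)=\int_a^{a'}\big(\varrho*\iota(Z^n)-\alpha(Z^n)-\beta\big)+Y^n(a')-Y^n(a)+o(1)\cZ^n(a).
\end{equation}
\end{proposition}

\begin{proof}
We count the customers served by the group in two ways.

\emph{Counting arrivals.} By the definition of $B^n$,
\[
\frac{\sum_{i\in\cI_0}X_{i\cdot}^n(a,a']-n\kappa(a'-a)}{\sqrt n}
=B^n(a')-B^n(a)-\frac1{\sqrt n}\sum_{a<a_k\leq a'}\ \sum_{i\in\cI_0}\frac{\lambda_i}{\lambda}\big(F_i(U_i^n(a_k-))-F_i(w)\big).
\]
By (A3) and parts (a), (c), and (d) of Lemma~\ref{lem:collapse}, the inner sum equals
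\[
\frac{\alpha(Z^n(a_k))+o(1)\cZ^n(a)}{\lambda\sqrt n}.
\]
Cut time into intervals of length $h'$. Each contains $n\lambda h'(1+o(1))$ arrivals, and $Z^n$ varies on it by $O(\sqrt n\,h')=o(1)$. The last term of the count is therefore $-\int_a^{a'}\alpha(Z^n)+o(1)\cZ^n(a)$.

\emph{Counting completions.} For $j\in\cJ_0$, let $\tilde D_j^n=n^{-1/2}(D_j^n-n\kappa_j\,\dd t)$ and $f_j=\bar Q_j*\tilde D_j^n$. The points of $D_j^n$ are the $b_k$ with $k\in j$, and $\kappa_j\int\bar Q_j=s_j$. So \eqref{eq:balance} can be written as
\[
f_j(t)=\frac{s_j^n-ns_j}{\sqrt n}-M_j^n(t)-J_j(t),\qquad
J_j(t)=\frac1{\sqrt n}\sum_{k\in j}\big(\bar G_j(t-\tau_k)-\bar G_j(t-b_k-w^-)\big).
\]
Let $|t|\leq n/2$. Customers who arrive after $n$ contribute nothing to $J_j(t)$. Those who arrive before $-n$ contribute at most
\[
2\sum_{a_k<-n}\bar G_j(-n/2-a_k-\zeta_k-w^-).
\]
The mean of this sum is $O(n^{-p})$ for every $p$, so we may assume that it is $o(1)$. For the remaining customers,
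\[
\tau_k-b_k-w^-=V_j^n(a_k-)^--w^-=n^{-1/2}\big(\iota(Z^n(a_k))+o(1)\big).
\]
The $k$th difference in $J_j(t)$ is this quantity times an average of $g_j$ over points within $K\eta_n$ of $t-a_k-w^+$. Let $\epsilon_n(y)$ be the variation of $g_j$ on $[y-K\eta_n,y+K\eta_n]$. By (A2), $\int(1+|y|)\epsilon_n(y)\,\dd y=O(\eta_n)$. We group the customers into intervals of length $h'$ again and use part (d) of the lemma. Since $g_j(t-a-w^+)=q_j(t-w-a)$, we obtain
\[
f_j(t)=\beta_j-M_j^n(t)-\kappa_j\big(q_j*\iota(Z^n)\big)(t-w)+e_j(t),\qquad e_j(t)=o(1)\cZ^n(t)\quad\text{for }|t|\leq n/2 .
\]
Use this identity to define $e_j(t)$ for all other $t$. The stationary process $D_j^n$ has intensity at most $n\lambda$, so $\E[|e_j(t)|;\Omega_n]=O(\sqrt n)$ uniformly in $t$. By Lemma~\ref{lem:kernel}, the part of $\int_{-n/3}^{n/3}|\varrho_j|*|e_j|$ that comes from times before $-n/2$ has mean $O(n^{-p})$ on $\Omega_n$ for every $p$. We may assume that it is $o(1)$ as well.

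Convolving the first identity in \eqref{eq:inverse} with $\tilde D_j^n$ gives
\[
\tilde D_j^n(t,t']=f_j(t')-f_j(t)+\int_t^{t'}\varrho_j*f_j .
\]
Substitute the formula for $f_j$, use the second identity in \eqref{eq:inverse}, and sum over $j\in\cJ_0$. For $t=C^n(a)$ and $t'=C^n(a')$, this yields
\[
\sum_{j\in\cJ_0}\tilde D_j^n(t,t']=\beta(t'-t)+N^n(t')-N^n(t)-\int_{t-w}^{t'-w}\varrho*\iota(Z^n)+o(1)\cZ^n(a).
\]
The integrand is at most $K\cZ^n(a)$ in absolute value, and $t-w$ and $t'-w$ are within $\eta_n$ of $a$ and $a'$. So we may replace the limits of integration by $a$ and $a'$, and $\beta(t'-t)$ by $\beta(a'-a)$.

\emph{Equating the counts.} By part (a) of the lemma, for large $n$ only edges with $v_j=u_i$ are used. Thus $\sum_{\cI_0}X^n_{i\cdot}(a,a']=\sum_{\cJ_0}X^n_{\cdot j}(a,a']$. By \eqref{eq:tokens} and parts (b) and (c), the right side is
\[
n\kappa(a'-a)+\sqrt n\,\Big(\kappa\big(Z^n(a')-Z^n(a)\big)+\sum_{j\in\cJ_0}\tilde D_j^n(t,t']\Big)+O(nh).
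\]
Since $nh=o(\sqrt n)$, comparison with the first count proves \eqref{eq:approx}.
\end{proof}

\subsection{Tightness}

We first show that the equation without noise has no nontrivial bounded solution.

\begin{proposition}\label{prop:liouville}
If $z$ is a bounded, locally absolutely continuous solution of $\kappa z'=\varrho*\iota(z)-\alpha(z)$ on $\R$, then $z\equiv0$.
\end{proposition}

\begin{proof}
The function $z$ is Lipschitz. Put $y=-\iota(z)$, which is $0$, $z\wedge0$, or $z$ according to the regime. In each case $y'z'=(y')^2$ and $y'\alpha(z)=0$ almost everywhere, so
\begin{equation}\label{eq:orth}
y'(\kappa y'+\varrho*y)=0\quad\text{almost everywhere.}
\end{equation}
For $\omega\neq0$ we have $|\hat q_j(\ii\omega)|<1$, and hence
\[
\operatorname{Re}\Big(\kappa+\frac{\hat\varrho(\ii\omega)}{\ii\omega}\Big)=\sum_{j\in\cJ_0}\kappa_j\operatorname{Re}\frac1{1-\hat q_j(\ii\omega)}\geq\frac\kappa2 .
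\]
By Plancherel's identity, $\int f'(\kappa f'+\varrho*f)\geq(\kappa/2)\int(f')^2$ for every compactly supported Lipschitz function $f$.

Take $f=y\psi$, where $\psi$ equals one on $[-R,R]$, vanishes outside $[-R-1,R+1]$, and is linear in between. By \eqref{eq:orth}, the integrand on $[-R,R]$ is $-y'\cdot\varrho*(y(1-\psi))$. Its integral is at most $\|y'\|_\infty\sup_{a\leq-R}|y(a)|\int s\,|\varrho|(\dd s)$. On the two remaining unit intervals, the integrand is at most $K(|y|+|y'|)$. Thus
\begin{equation}\label{eq:energy}
\int_{-R}^R(y')^2\leq K\Big(\sup_{|a|\geq R}|y(a)|+\int_{R<|a|<R+1}|y'|\Big).
\end{equation}
The right side is bounded, so $y'\in L^2(\R)$.

Suppose that $y(a_r)\to c\neq0$ for a sequence with $|a_r|\to\infty$. Since $y'\in L^2$, we have $y(a_r+\cdot)\to c$ locally uniformly. On $[a_r,a_r+1]$ we then eventually have $z=y$ and $\alpha(z)=0$. So $\kappa y'=-\varrho*y$ converges uniformly there to $-c\varrho(\R)\neq0$, a contradiction.

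Hence $y$ vanishes at $\pm\infty$. Letting $R\to\infty$ in \eqref{eq:energy} gives $y\equiv0$. If $w<0$, this is the assertion. Otherwise $\kappa z'=-\theta z$ with $\theta>0$, and boundedness gives $z\equiv0$.
\end{proof}

Let $\xi_n$ be the supremum over integers $a$ of
\[
\frac{\operatorname{osc}_{[a-2,a+2]}B^n+\operatorname{osc}_{[a+w-3,a+w+3]}N^n}{1+|a|}.
\]
By Lemma~\ref{lem:noise}(ii) and the summability of $(1+|a|)^{-p}$ for $p\geq2$, all moments of $\xi_n$ are bounded in $n$.

\begin{proposition}\label{prop:tight}
There is $R\geq1$ such that, for $n\geq R$, on $\Omega_n$,
\[
\mathcal M_n(R):=\sup_a\frac{|Z^n(a)|}{R+|a|}\leq R(1+\xi_n).
\]
\end{proposition}

\begin{proof}
Suppose not. For each integer $R$, choose $n\geq R$ and a sample path in $\Omega_n$ with $\mathcal M_n(R)>R(1+\xi_n)$. Choose $a_R$ such that
\[
H_R:=|Z^n(a_R)|\geq\tfrac12\mathcal M_n(R)(R+|a_R|).
\]
Since $H_R\leq\eta_n\sqrt n$, we have $|a_R|\leq\sqrt n$ for large $R$. So \eqref{eq:approx} holds on arbitrarily long intervals around $a_R$.

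Put $z_R(y)=Z^n(a_R+y)/H_R$. Then $|z_R(0)|=1$ and $|z_R(y)|\leq2(1+|y|/R)$ for all $y$. Also, $H_R\to\infty$ and $\cZ^n(a_R+y)\leq(1+|y|)(1+2H_R)$. The oscillation of $Y^n$ on $[a_R+y,a_R+y+1]$ is at most $K\xi_n(1+|a_R|)(1+|y|)$, which is $o(H_R)$ for each fixed $y$.

Divide \eqref{eq:approx} by $H_R$ and recall that $\iota$ and $\alpha$ are positively homogeneous. The noise, the error, and the term $\beta$ all vanish as $R\to\infty$, and the remaining integrand is locally bounded. A subsequence of $z_R$ therefore converges locally uniformly to a function $z$ with $|z|\leq2$ and $|z(0)|=1$. Since $|\varrho|$ has a first moment, dominated convergence gives $\kappa z'=\varrho*\iota(z)-\alpha(z)$. This contradicts Proposition~\ref{prop:liouville}.
\end{proof}

\subsection{Identification of the limit}

\begin{proposition}\label{prop:unique}
All stationary solutions of \eqref{eq:model} have the same law. The law of $Z(0)$ is equivalent to Lebesgue measure.
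\end{proposition}

\begin{proof}
Fix a path of $N$ and a continuous past $z$ on $(-\infty,0]$ with at most linear growth. Since $\iota$ and $\alpha$ are Lipschitz, Picard iteration gives a unique continuation $Z$ of $z$ for each path of $B$ on $[0,\infty)$. This continuation is nonanticipating in $B$. Let $\Pp_{z,N}$ be its law when $B$ is Brownian.

Let $\tilde z$ be a second past. Extend it by
\[
\tilde Z(a)=Z(a)+(1-a)^+\big(\tilde z(0)-z(0)\big)\quad\text{for }a\geq0 .
\]
Then $\tilde Z$ solves \eqref{eq:model} with $B$ replaced by $B+\int_0^\cdot r$, for an adapted process $r$. The difference $\tilde Z-Z$ is deterministic, grows at most linearly, and vanishes after time one. Hence
\[
|r(a)|\leq K\Big(1_{\{a\leq1\}}+\int_{[a-1,\infty)}(1+s)\,|\varrho|(\dd s)\Big),
\]
where $K$ depends on the two pasts. This bound is deterministic and square integrable on $[0,\infty)$. Since $\sigma_b>0$, Girsanov's theorem gives an equivalent measure under which $\tilde Z$ has law $\Pp_{\tilde z,N}$. But $\tilde Z=Z$ after time one. So $\Pp_{z,N}$ and $\Pp_{\tilde z,N}$ have the same null sets among events that depend only on the path after time one.

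Now take two stationary solutions, and realize them on one space with the same $N$. Let $z$ and $\tilde z$ be their pasts, and let $f$ be a bounded function of finitely many coordinates of a path. By the ergodic theorem, the forward and backward time averages of $f$ along a stationary process exist and agree almost surely. The backward average is a function $\bar f$ of the past. The forward average depends only on the path after time one.

For almost every $(z,\tilde z,N)$, the forward average therefore equals $\bar f(z)$ almost surely under $\Pp_{z,N}$, and $\bar f(\tilde z)$ almost surely under $\Pp_{\tilde z,N}$. These laws have the same null sets for such events, so $\bar f(z)=\bar f(\tilde z)$. Taking expectations shows that $f$ has the same mean under the two solutions.

Finally, for a constant $c$, apply the same change of measure on $[0,1]$ to $Z(a)+ca$, with the past unchanged. It shows that the law of $Z(1)$ is equivalent to each of its translates, and hence to Lebesgue measure. By stationarity, the same holds for $Z(0)$.
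\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:tight}, $\sup_a|Z^n(a)|/(1+|a|)$ is tight. By Lemmas~\ref{lem:noise} and~\ref{lem:collapse}(a), $Y^n\Rightarrow B-N(\cdot+w)$. Equation \eqref{eq:approx} then shows that $Z^n$ is tight, with continuous limits.

Every limit point grows at most linearly, and it is stationary because $V_{j_0}^n$ is. By dominated convergence, it solves \eqref{eq:model} with the noise $N(\cdot+w)-N(w)$, which has the law of $N$. Lemma~\ref{lem:noise}(iii) gives the required independence at time zero, and a shift of the origin gives it at every time. So every limit point is a stationary solution, and Proposition~\ref{prop:unique} gives convergence. The joint statement follows from parts (a) and (c) of Lemma~\ref{lem:collapse}.

On $\Omega_n$, the scaled variables at time zero are bounded by $K(1+\xi_n)$. It remains to bound them off $\Omega_n$. The variable $V_j^n(0)^+$ is at most the largest value of $(a_k+\zeta_k+S_k)^+$ over served customers with $a_k\leq0$, so each of its moments is $O(n)$. For $i\sim j$, the variable $V_j^n(0)^-$ is at most the time needed to look back over $1+\sum_{j'}s_{j'}^n$ arrivals of class $i$; see the proof of Lemma~\ref{lem:compact}. Its moments are bounded. Since $\Pp[\Omega_n^c]$ is negligible, the Cauchy--Schwarz inequality gives uniform integrability of all powers.
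\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formulas}]
Part (ii) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:unique}. For $w>0$, put $r=\theta/\kappa$. The only solution of \eqref{eq:model} with at most linear growth is
\[
Z(a)=-\frac\beta\theta+\frac1\kappa\int_{-\infty}^ae^{-r(a-y)}\,\dd(B-N)(y).
\]
It is Gaussian with variance
\[
\frac1{2\pi\kappa^2}\int_\R\frac{\sigma_b^2+\Gamma(\omega)}{r^2+\omega^2}\,\dd\omega .
\]
The function $\varphi_j$ is bounded and analytic in the right half-plane and continuous up to its boundary. Moreover, $\Gamma(\omega)=\sum_j\kappa_j\operatorname{Re}\varphi_j(\ii\omega)$. Poisson's formula at the point $r$ now gives \eqref{eq:variance}.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

We have described the steady state of large FCFS--ALIS systems with general pool-dependent service times and general patience times. A concave program gives the waiting and idle times to first order. Within each pooled group, one scalar equation gives their fluctuations in the ED, QED, and QD regimes.

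Three questions remain. If \eqref{eq:crp} holds with equality for some set, we expect a reflected process in several dimensions, which Theorem~\ref{thm:main} does not cover. The moment conditions (A1)--(A2) were chosen to keep the estimates short and are unlikely to be necessary. Finally, when service times also depend on the class, the entropy in Section~\ref{sec:fluid} need not decrease. It would be valuable to know which such systems still have a globally stable equilibrium.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix}

\subsection{Proofs of lemmas for Theorem~\ref{thm:fluid}}

\begin{proof}[Proof of Lemma~\ref{lem:program}]
Each term of the first sum in \eqref{eq:Psi} is a nondecreasing, concave, differentiable function of a minimum of coordinates, and each $\nu_j$ is nondecreasing. So $\Psi$ is concave, and the sum and chain rules give its supergradients. Since
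\[
\Psi(v)\leq\lambda\E[\zeta]-\sum_i\lambda_iu_i^--\sum_j\frac{s_j}{m_j}v_j^++\sum_js_j\log\Big(1+\frac{v_j^-}{m_j}\Big),
\]
$\Psi$ tends to $-\infty$ at infinity and has a maximizer.

Let $v$ and $v'$ be maximizers with flows $x$ and $x'$, and suppose that $J=\{j:v_j>v_j'\}$ is nonempty. Let $I$ be the nonempty set of classes that send positive flow to $J$ under $x$. For $i\in I$ we have $u_i>u_i'$. If $j\sim i$ and $v_j'=u_i'$, then $v_j\geq u_i>v_j'$. So under $x'$, class $i$ sends all its flow to $J$. Thus
\[
\sum_J\nu_j(v_j)\leq\sum_I\lambda_i\bar F_i(u_i)\leq\sum_I\lambda_i\bar F_i(u_i')\leq\sum_J\nu_j(v_j')\leq\sum_J\nu_j(v_j).
\]
Equality in the last step forces $v_j'\geq0$ on $J$. Then $u_i>u_i'\geq0$ and $\bar F_i(u_i)>0$ for $i\in I$. This makes the second inequality strict, a contradiction. By symmetry, $v=v'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Choose a rational $L$ such that $\lambda_iL>\sum_js_j$ for all $i$, and $\lambda\E[(\zeta+S^{(j)}-L)^+]<s_j$ for all $j$. Fix a rational $a$.

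Suppose that $C_j^n(a)<a-L$, and let $i\sim j$. Every class $i$ customer who arrives in $(a-L,a]$ takes a server whose release time is below $a-L$, and gives it a release time above $a-L$. These servers are distinct, which is impossible for large $n$.

Suppose instead that $C_j^n(a)>a+L$. Then only customers with $a_k\leq a$ contribute to the sum in \eqref{eq:balance} at $t=a+L$. That sum is at most $\sum_{a_k\leq a}\bar G_j(a+L-a_k-\zeta_k)$, which is again impossible for large $n$.

Helly's theorem now gives a subsequence along which $C_j^n\to c_j$ at continuity points, with $|V_j|\leq L$. The measures $n^{-1}X_{ij}^n$ are dominated by the scaled arrivals. So we may assume that they converge to $x_{ij}\,\dd a$ with $x_{ij}\leq\lambda_i$.

Let $a$ be a continuity point of every $c_j$, and let $\varepsilon>0$. For large $n$, each $V_j^n$ is within $\varepsilon$ of $V_j(a)$ on a fixed neighborhood of $a$. In this neighborhood, class $i$ customers with patience above $U_i(a)+\varepsilon$ are served, and those with patience below $U_i(a)-\varepsilon$ are not. None goes to a pool with $V_j(a)>U_i(a)+2\varepsilon$. Since $F_i$ is continuous, this proves \eqref{eq:F1}.

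Let $\psi(t)$ be the left side of \eqref{eq:F2}. It is right-continuous, and $\psi(t-)$ is the same integral with $c_j(a)<t$ in the indicator. Divide \eqref{eq:balance} by $n$, for a rational $t$. Customers with $a_k\leq-T$ contribute at most $\lambda\E[(\zeta+S^{(j)}-t-T)^+]$ in the limit, and this vanishes as $T\to\infty$. For the other customers we use $b_k=C_j^n(a_k-)$ and the convergence of $C_j^n$ and $X_{\cdot j}^n$. We obtain $\psi(t-)\leq s_j\leq\psi(t)$. Letting rational $t$ decrease to an arbitrary point proves \eqref{eq:F2}.

For part (ii), the shifted $x_{ij}$ and $V_j$ are uniformly bounded. Along a subsequence, the former converge weakly and the latter converge at continuity points of the limit. Products of such sequences converge weakly, which gives \eqref{eq:F1}. The inequalities $\psi(t-)\leq s_j\leq\psi(t)$ follow as before, since $\bar G_j$ is integrable on $[0,\infty)$.
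\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
We drop the index $j$. Let $\mathcal K$ and $\mathcal D$ be the two image measures. Since $V$ and $x$ are bounded, their masses on unit intervals are bounded. We have
\[
1_{\{c(a)\leq t\}}\bar G(t-\tau(a))=1_{\{c(a)\leq t\}}-G(t-\tau(a)).
\]
Subtracting \eqref{eq:F2} at two times therefore gives $\mathcal D=G*\mathcal K$. So $\mathcal D$ has the density $d=g*\mathcal K$. In particular it has no atoms, and the monotonicity of $c$ gives the second identity in \eqref{eq:rates}.

If $V(a)\geq0$, then $c(c(a))\geq c(a)$, so $V(c(a))\geq0$. If $V(a)<0$, then $V(c(a))\leq0$, with equality only if $c$ is constant on $[c(a),a]$. There are countably many such levels $c(a)$, and they have $\mathcal D$-measure zero. This proves the claim about the image of $1_{\{V<0\}}x\,\dd a$. Since $\tau(a)=a$ on $\{V<0\}$ and $\tau=c$ elsewhere, the formula for $k$ follows. Splitting \eqref{eq:F2} according to whether $\tau(a)\leq t$ gives \eqref{eq:mass}.

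It remains to bound $k$. Write $g=g^{(1)}+g^{(2)}$ with nonnegative terms, where $g^{(1)}$ is bounded with compact support and $\int g^{(2)}\leq1/2$. Then
\[
k\leq\lambda+g*k\leq K+g^{(2)}*k .
\]
After $r$ iterations, $k\leq2K+(g^{(2)})^{*r}*k$. The last term tends to zero locally in $L^1$, so $k\leq2K$ almost everywhere.
\end{proof}

\subsection{Proofs of lemmas for Theorem~\ref{thm:main}}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We use the weighted Paley--Wiener theorem \citep[Chapter~2, Section~4]{GLS}. Suppose that $(1+y)^pf(y)$ is integrable on $[0,\infty)$ and that $1+\hat f$ has no zero in the closed right half-plane. Then $1/(1+\hat f)=1+\hat r$ for a function $r$ with $(1+y)^pr(y)$ integrable.

Apply this to $f=\bar Q_j-q_j$, for which $1+\hat f(z)=(1+z)(1-\hat q_j(z))/z$. This function equals $m_j+w^-$ at zero. It has no zero elsewhere in the half-plane, because $q_j$ is a probability density. Then $\hat\varrho_j=(1+z)\hat q_j(1+\hat r)$, and $(1+z)\hat q_j$ is the transform of the measure $q_j\,\dd y+\dd q_j$. By (A2), $|\varrho_j|$ has all moments. The total mass and \eqref{eq:inverse} are read from the transforms.
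\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
We use two standard inequalities for $p\geq2$. First, a renewal process whose delay and interrenewal times have all moments has centered $p$th absolute moment $O(t^{p/2})$ at time $t\geq1$; see \citet{Gut}. Second, for martingale differences $\delta_k$ with sum of conditional variances $\Sigma$,
\[
\E\Big|\sum_k\delta_k\Big|^p\leq K\Big(\E[\Sigma^{p/2}]+\sum_k\E|\delta_k|^p\Big);
\]
see \citet{Burkholder}.

The first inequality gives the bound for $\tilde A^n$. Applying the second conditionally on the arrival epochs gives the bound for $L_i^n$, and bounds the contribution of the classes and patience times to the first two discrepancies. The contribution of the arrival epochs is an increment of $n^{-1/2}\tilde A^n$, or an integral of such increments against a measure with all moments.

Let $g_j^*(y)=\sup_{z\geq y}g_j(z)$. By (A2), it is bounded and decays faster than any power. The increment of $\sqrt n\,M_j^n$ over $(t,t']$ is a sum of differences bounded by one, with
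\[
\Sigma\leq\int_t^{t'}\sum_{k\in j}g_j(y-\tau_k)\,\dd y\leq(t'-t)\sum_{a_k\leq t'}g_j^*(t-a_k-\zeta_k).
\]
The last sum has $p$th moment $O(n^p)$. For $\sqrt n\,M_j^n(t)$ itself, $\Sigma\leq\sum_{a_k\leq t}\bar G_j(t-a_k-\zeta_k)$, which has the same property. This proves (i).

By (i), the linear interpolations of $\tilde A^n$, $L_i^n$, and $M_j^n$ on the grid $n^{-1}\mathbb Z$ satisfy Kolmogorov's criterion. Each of these processes is a difference of two monotone functions whose increments over one cell have $p$th moment $O(n^{-p/2})$. So the largest interpolation error on a unit interval has $p$th moment $O(n^{1-p/2})$. Together with Lemma~\ref{lem:kernel}, this proves (ii) and tightness with continuous limits.

For (iii), condition on the arrival epochs, and reveal each customer's class and patience time before his service time. The terms of $\sum_{i\in\cI_0}L_i^n$ and of the different $M_j^n$ are then orthogonal martingale differences of size $O(n^{-1/2})$. By Theorem~\ref{thm:fluid}, their conditional covariances converge in probability to constants. For $\sum_{i\in\cI_0}L_i^n$ the limiting variance is $\kappa(1-\kappa/\lambda)$ per unit time. For $M_j^n(t)$ and $M_j^n(t')$, with $t\leq t'$, the limiting covariance is
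\[
\kappa_j\int_0^\infty G_j(y)\bar G_j(y+t'-t)\,\dd y .
\]
Customers who arrive before $-T$ contribute a variance that vanishes as $T\to\infty$, uniformly in $n$. The martingale central limit theorem \citep[Corollary~3.1]{HH} gives independent Gaussian limits.

The limit of $M_j^n$ is stationary with spectral density $\kappa_j(1-|\hat g_j(\ii\omega)|^2)/\omega^2$. The filter that defines $\dd N^n$ multiplies this by
\[
|\ii\omega+\hat\varrho_j(\ii\omega)|^2=\frac{\omega^2}{|1-\hat q_j(\ii\omega)|^2}.
\]
Since $|\hat g_j|=|\hat q_j|$ on the imaginary axis, we obtain \eqref{eq:spectrum}.

Now consider only the customers who arrive after time zero. We may condition on any events that are determined by $\mathcal F^n$ and the arrival epochs and have probabilities bounded away from zero. Such conditioning preserves the martingale property and the convergence of the covariances. So the limits of these customers' terms are independent of each other, of $\Xi$, of the terms of earlier customers, and of the limit of $\tilde A^n$. Apart from the first interarrival time, the arrivals after zero are independent of $\mathcal F^n$. On $[0,\infty)$, $\tilde A^n$ therefore converges to a Brownian motion with variance $\lambda c_a^2$ that is independent of $\Xi$ and of the terms of earlier customers. This proves the independence claim and gives the variance $\sigma_b^2$. Shifting the origin identifies the joint law of $(B,N)$ on $\R$.
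\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
Enumerate the discrepancies and fix $\eta>0$. By Lemma~\ref{lem:compact}(i) and Proposition~\ref{prop:fluid}, there is an integer $r$ with the following property. If $n\geq r$ and the first $r$ discrepancies are at most $1/r$ in absolute value, then
\begin{equation}\label{eq:unit}
|V_j^n(a)-v_j|\leq\eta\quad\text{and}\quad|X_{\cdot j}^n(0,a]-n\kappa_ja|\leq\eta n\qquad\text{for all $j$ and }0\leq a\leq1 .
\end{equation}
Otherwise, a sequence of counterexamples would produce a fluid solution that violates the proposition. By Lemma~\ref{lem:noise}(i) and stationarity, \eqref{eq:unit} holds from every integer origin in $[-3n,3n]$, except with negligible probability. This gives (a) with $\eta$ in place of $\eta_n$.

On this event, the number of services that start in pool $j$ during an interval $I$ within this range is $n\kappa_j|I|+O(\eta n(1+|I|))$. Integration by parts and (A2) give
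\[
n^{-1}\sum_{k\in j}g_j(t-\tau_k)=\kappa_j+O(\eta)\quad\text{for }|t|\leq2n .
\]
Here the customers who arrived before $-3n$ contribute at most $n^{-1}\sum_{a_k<-3n}g_j^*(-2n-a_k-\zeta_k)$, which exceeds $\eta$ with negligible probability.

The count $D_j^n(I)$ equals $\int_I\sum_{k\in j}g_j(t-\tau_k)\,\dd t$ minus the increment of $\sqrt n\,M_j^n$ over $I$. The counts $A^n(I)$ and $X^n_{i\cdot}(I)$ have similar decompositions in terms of $\tilde A^n$ and $L_i^n$. Take a grid of mesh $n^{-7/8}$ in $[-2n,2n]$. By Lemma~\ref{lem:noise}(i), an increment of $\sqrt n\,M_j^n$, $\sqrt n\,\tilde A^n$, or $\sqrt n\,L_i^n$ over one cell exceeds $\eta n^{1/8}$ in absolute value with probability $O(n^{-p/16})$. A union bound and the continuity of $F_i$ give (b) with an arbitrarily small constant in place of $\eta_n$. A diagonal choice yields $\eta_n\to0$ and $\Omega_n$.

For (c), work on $\Omega_n$, where for large $n$ the group exchanges no customers with the rest of the system. Consider one step $(a,a+h]$, and write $\Delta$ for increments over it. By \eqref{eq:tokens} and (b), for $j\in\cJ_0$,
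\[
0\leq\Delta C_j^n\leq Kh,\qquad\kappa_j\Delta C_j^n=n^{-1}X_{\cdot j}^n(a,a+h]+O(\eta_nh).
\]
Put
\[
y_j=C_j^n(a)-\kappa^{-1}\sum_{j'\in\cJ_0}\kappa_{j'}C_{j'}^n(a),\qquad \Lambda=\Big(\sum_{j\in\cJ_0}\kappa_jy_j^2\Big)^{1/2},\qquad \underline y_i=\min\{y_j:j\in\cJ_0,\ j\sim i\}.
\]
During the step, class $i$ customers go only to pools with $y_j\leq\underline y_i+Kh$. Using (b) again, we get
\[
\Delta(\Lambda^2)=2\sum_j\kappa_jy_j\Delta C_j^n+O(h^2)=2h\sum_{i\in\cI_0}\ell_i\underline y_i+O(\eta_nh\Lambda+h^2).
\]
Let $J_t=\{j\in\cJ_0:y_j>t\}$. Since $\sum_j\kappa_jy_j=0$ and $\sum_i\ell_i=\kappa$, condition \eqref{eq:crp} gives, for some $\delta>0$,
\[
\sum_{i\in\cI_0}\ell_i\underline y_i=-\int_{\min y}^{\max y}\Big(\sum_{j\in J_t}\kappa_j-\sum_{i\in\cI_0(J_t)}\ell_i\Big)\dd t\leq-\delta\Lambda .
\]
For large $n$, therefore, $\Delta(\Lambda^2)\leq-\delta h\Lambda+Kh^2$. So $\Lambda$ falls by at least a fixed multiple of $h$ in each step while it exceeds a fixed multiple of $h$, and it changes by $O(h)$ in any step. At time $-3n/2$ it is $O(\eta_n)$. Hence it is $O(h)$ throughout $[-n,n]$, which is (c).

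The bound $\Delta C_j^n\leq Kh$ gives the second claim in (d). For the first, sum \eqref{eq:tokens} over $j\in\cJ_0$ on an interval of length $h'$. By (b), (c), and $h=o(h')$, each $C_j^n$ advances by $h'(1+o(1))$ on this interval. Applying \eqref{eq:tokens} to pool $j$ alone gives (d), after enlarging $\eta_n$.
\end{proof}

\end{document}
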